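\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{inflem}{Informal Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\X}{\mathbf{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Price}{\textnormal{\textsc{Price}}}
\newcommand{\Shift}{\textnormal{\textsc{Shift}}}
\newcommand{\Merge}{\textnormal{\textsc{BlockMerge}}}
\newcommand{\Extract}{\textnormal{\textsc{BlockExtract}}}

\title{Exactly Proportional Lotteries over Approximate EFX Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

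\begin{document}
\maketitle

\begin{abstract}
\noindent We consider lotteries over complete allocations of indivisible goods that are fair in expectation and whose every outcome is approximately envy-free up to any good ($\alpha$-EFX). For an arbitrary number of agents, the best known lotteries of this kind have $1/2$-EFX outcomes and guarantee each agent only \emph{half} of her proportional share in expectation, even when valuations are additive. We show that this loss can be avoided. For any number of agents with monotone subadditive valuations, there is a lottery over complete $1/2$-EFX allocations that is \emph{exactly} proportional and $2/3$-envy-free in expectation, and it can be computed in polynomial time with value queries. If running time is not a concern, each outcome can be made \emph{exactly} EFX towards all bundles but one. Thus the best approximation of EFX in the literature on subadditive valuations comes at no cost in expected proportionality.
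\end{abstract}

\section{Introduction}

When indivisible goods are divided by a lottery, fairness can be assessed at two points in time. \emph{Ex ante}, one compares expected values. The most basic requirement here is \emph{proportionality}: each of the $n$ agents should expect at least $1/n$ of her value for all the goods. A stronger one is \emph{envy-freeness}: no agent should expect another agent's bundle to be worth more to her than her own. Both are met by handing everything to a random agent, a lottery whose every outcome is extremely unfair. One therefore also asks for guarantees \emph{ex post}, that is, for every allocation in the support. Results that provide both are known as \emph{best-of-both-worlds} guarantees.

The standard ex-post requirements are relaxations of envy-freeness. An allocation is \emph{envy-free up to one good (EF1)} if any envy disappears when a suitable good is taken out of the envied bundle \citep{Lipton,Budish}. It is \emph{envy-free up to any good (EFX)} if this happens whichever good is taken out \citep{CKM}. For additive valuations, \citet{Aziz} showed that ex-ante envy-freeness and ex-post EF1 can be had together.

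With EFX in place of EF1, some approximation is needed. For subadditive valuations, complete $1/2$-EFX allocations always exist \citep{PR}, whereas complete $\alpha$-EFX allocations may not exist for any $\alpha>2^{-1/6}$ \citep{NoEFX}. The best known lotteries with an EFX-type guarantee are
\begin{itemize}[leftmargin=20pt]
\item[-] ex-ante $1/2$-envy-free, and ex-post $1/2$-EFX and EF1, for subadditive valuations \citep{FMNP};
\item[-] ex-ante $1/2$-proportional, and ex-post EFX with a bounded number of goods left unallocated, for subadditive valuations \citep{Kavitha};
\item[-] ex-ante envy-free and ex-post EFX, for two agents with additive valuations \citep{Bu,GargSharma}.
\end{itemize}
For general $n$, these results promise an agent half of her proportional share in expectation. To our knowledge, it has been open whether the full share is compatible with complete $\alpha$-EFX outcomes for \emph{any} constant $\alpha>0$, even for additive valuations.

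\subsection{Our Results and Techniques}

We answer this question affirmatively, with $\alpha=1/2$. For any number of agents with monotone subadditive valuations, we prove the following.
\begin{itemize}[leftmargin=20pt]
\item[-] A lottery over complete $1/2$-EFX allocations that is ex-ante \emph{proportional} and ex-ante \emph{$2/3$-envy-free} can be computed in polynomial time (Theorem~\ref{thm:main}).
\item[-] There is a lottery with the same ex-ante guarantees such that, in each outcome, all agents are \emph{exactly} EFX towards all bundles but one, and $1/2$-envy-free towards that one (Theorem~\ref{thm:refined}).
\item[-] For any positive weights, a complete $1/2$-EFX allocation whose weighted welfare is at least that of giving everything to a uniformly random agent can be computed in polynomial time (Theorem~\ref{thm:welfare}).
\end{itemize}
The proportionality guarantee is optimal, as identical additive valuations show. The exceptional bundle in the second result cannot be dispensed with, since EFX allocations need not exist. We outline the proofs next.

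\medskip\noindent\textbf{Merging unmatched blocks.}
By linear programming duality, proportional lotteries come from the third result above: for every choice of weights we need one fair allocation of high weighted welfare. Envy-cycle elimination does not keep track of welfare, so we use matchings instead. We partition the goods into \emph{blocks}, match agents to blocks so as to maximize welfare, and support the matching by the lowest equilibrium prices. While at least two blocks are unmatched, we merge two of them and recompute. No agent's utility, meaning her value minus the price, ever decreases. Hence every block with more than one good is worth at most twice her utility to every agent. The process stops with $n+1$ blocks.

\medskip\noindent\textbf{Placing the last block.}
The remaining block can be added to any block of price zero without violating $1/2$-EFX, but this may waste its value.

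\begin{example}
Two additive agents value three goods $(x,y,z)$ at $(12,10,10)$ and $(1,0,0)$, respectively. The welfare target is $33/2$. A best matching gives $x$ to agent $1$ at price $1$ and $y$ to agent $2$ at price $0$. Adding $z$ to $y$ leaves the welfare at $12$. Adding $z$ to $x$ violates $\alpha$-EFX for every $\alpha>0$. However, at these prices agent $2$ is indifferent between $x$ and $y$. Giving her $x$, and giving $\{y,z\}$ to agent $1$, yields an EFX allocation of welfare $21$.
\end{example}

Such a reassignment is always available. Every agent can be reached from the holder of a zero-price block through a path of indifferences, so every agent is a possible recipient of the last block. What she gains as the recipient is exactly what we need.

\begin{inflem}
Suppose that an agent's value for the set of all goods exceeds, by an amount $\delta$, the bound implied by the prices of the $n$ matched blocks. Then making her the recipient of the last block raises the welfare by at least $\delta$.
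\end{inflem}

\noindent\textbf{Balancing the multipliers.}
To control ex-ante envy at the same time, we rescale the valuations so that the dual multipliers form a circulation. The prices then cancel out. Only the recipient of the last block can cause envy that the prices do not account for. We show that either this envy can be priced too, or the recipient can be drawn so that no agent is chosen with probability above $1/2$. The latter case gives the factor $2/3$.

\subsection{Further Discussion on Related Work}

The closest work is that of \citet{FMNP}, who randomize envy-cycle elimination. We improve their ex-ante factors from $1/2$ to $1$ for proportionality and from $1/2$ to $2/3$ for envy-freeness, with the same approximation of EFX. Their outcomes are also EF1, which we do not guarantee. For additive valuations, ex-ante proportionality has been combined with half of the maximin share ex post \citep{BEF} and, for three agents, with epistemic EFX and $9/10$ of the maximin share \citep{BF}. \citet{BBS} showed that, for subadditive valuations, some EF1 allocation attains half of the welfare benchmark of Theorem~\ref{thm:welfare}. Without any ex-ante requirement, $1/2$-EFX is achievable in polynomial time for subadditive valuations \citep{Chan}. For additive valuations, the factor was raised to $0.618$ by \citet{AMN} and recently to $1/\sqrt2$ by \citet{Sqrt2}.

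We use several known ideas. The facts on prices in Section~\ref{sec:prices} belong to the theory of assignment markets \citep{SS,DG}; we prove the versions that we need. Prices on bundles are used in fair division with subsidies \citep{HS}. Shifting bundles along a path, extracting minimal envied subsets, and completing an allocation by giving the leftover goods to an unenvied agent go back to \citet{CKMS}. \citet{ColeTao} obtain fair lotteries by choosing weights on the agents. Rescaling by a stationary distribution comes from the proof of \citet{HartS} that correlated equilibria exist, and \citet{PapR} combined that proof with the ellipsoid method.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ agents and a set $M$ of $m$ indivisible goods. An \emph{allocation} $\X=(X_1,\dots,X_n)$ is a tuple of disjoint, possibly empty, \emph{bundles} whose union is $M$. In particular, allocations are always complete. A \emph{lottery} is a probability distribution over allocations.

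\subsection{Valuation Functions and Fairness Notions}

\begin{definition}[Valuation Functions]
Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{monotone}, so $v_i(S)\le v_i(T)$ for $S\subseteq T$, and \emph{subadditive}, so $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$.
\end{definition}

In statements about running time, valuations are accessed by value queries. All values are rationals of encoding length at most a given bound $L$, and ``polynomial'' refers to $n$, $m$, $L$ and the size of any other input.

\begin{definition}[Ex-Post Fairness]
In an allocation $\X$, agent $i$ is \emph{$\alpha$-envy-free towards} $j$ if $v_i(X_i)\ge\alpha\, v_i(X_j)$. She is \emph{$\alpha$-EFX towards} $j$ if $v_i(X_i)\ge\alpha\, v_i(X_j\setminus\{g\})$ for every $g\in X_j$. The allocation is \emph{$\alpha$-EFX} if the latter holds for all $i,j$. We omit $\alpha$ when it equals $1$.
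\end{definition}

\begin{definition}[Ex-Ante Fairness]
A lottery is \emph{ex-ante proportional} if $\E[v_i(X_i)]\ge v_i(M)/n$ for all $i$. It is \emph{ex-ante $\gamma$-envy-free} if $\E[v_i(X_i)]\ge\gamma\,\E[v_i(X_j)]$ for all $i,j$.
\end{definition}

Our outcomes will belong to one of two families.

\begin{definition}[The Families $\F_1$ and $\F_2$]
An allocation $\X$ is in $\F_1$ if every agent is $1/2$-envy-free towards every $j$ with $|X_j|\ge2$. It is in $\F_2$ if there is an agent $h$ such that every agent is $1/2$-envy-free towards $h$ and EFX towards every $j\ne h$.
\end{definition}

By monotonicity, and since removing the only good of a singleton leaves the empty set, all allocations in $\F_1\cup\F_2$ are $1/2$-EFX. Neither family changes if a valuation is multiplied by a positive constant.

Suppose that $m\le n$. Form $n$ bundles with at most one good each and assign them by a uniformly random cyclic shift. The outcomes lie in $\F_1\cap\F_2$. All agents' bundles have the same distribution, so the lottery is ex-ante envy-free and, by subadditivity, ex-ante proportional. For any weights, one of the $n$ outcomes has weighted welfare at least the expected one. All our theorems follow in this case, so from now on $m>n$.

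\subsection{Priced Matchings}\label{sec:prices}

A \emph{block partition} is a partition $\B$ of $M$ into at least $n+1$ nonempty sets, called \emph{blocks}.

\begin{definition}[Priced Matching]\label{def:pm}
A \emph{priced matching} for $\B$ is a triple $(\mu,p,u)$, consisting of an injective map $\mu:N\to\B$, \emph{prices} $p:\B\to\mathbb{R}_{\ge0}$ and \emph{utilities} $u\in\mathbb{R}^N$, such that
\begin{enumerate}[label=(\roman*)]
\item $v_i(B)\le u_i+p(B)$ for all $i\in N$ and $B\in\B$;
\item $v_i(\mu(i))=u_i+p(\mu(i))$ for all $i\in N$;
\item $p(B)=0$ for every \emph{unmatched} block, that is, every $B\notin\mu(N)$.
\end{enumerate}
It is \emph{optimal} if it maximizes $\sum_i u_i$ among all priced matchings for $\B$.
\end{definition}

Some block is unmatched, so (i) and (iii) imply $u_i\ge0$ for all $i$.

\begin{definition}[Tight Graph]
The \emph{tight graph} of $(\mu,p,u)$ has vertex set $N$ and an edge $(i,j)$, for $i\neq j$, whenever $v_i(\mu(j))=u_i+p(\mu(j))$. An agent $s$ is a \emph{root} if $p(\mu(s))=0$.
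\end{definition}

\begin{lemma}\label{lem:price}
An optimal priced matching for $\B$ exists and can be computed in polynomial time. In its tight graph, every agent is reachable from a root, possibly by a path of length zero.
\end{lemma}

\begin{proof}
Consider the linear program that maximizes $\sum_{i,B}v_i(B)x_{iB}$ subject to $\sum_Bx_{iB}=1$, $\sum_ix_{iB}\le1$ and $x\ge0$. Its vertices are the injective maps $N\to\B$. Its dual minimizes $\sum_iu_i+\sum_Bp(B)$ subject to (i) and $p\ge0$. Conditions (ii) and (iii) express complementary slackness. So $(\mu,p,u)$ is a priced matching exactly when $\mu$ has maximum welfare and $(p,u)$ is an optimal dual solution. We compute such a $\mu$ and then maximize $\sum_iu_i$ over the optimal dual solutions. This linear program is bounded, because $u_i\le v_i(\mu(i))$.

Let $U$ be the set of agents that are not reachable from a root, and suppose that $U\ne\emptyset$. For each $j\in U$ we have $p(\mu(j))>0$, and $v_i(\mu(j))<u_i+p(\mu(j))$ for all $i\notin U$. Lower $p(\mu(j))$ by $\varepsilon$ and raise $u_j$ by $\varepsilon$ for all $j\in U$. For small $\varepsilon>0$, the result is a priced matching with a larger sum of utilities, a contradiction.
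\end{proof}

The next lemma says that the goods outside the matched blocks can be regrouped without hurting anyone.

\begin{lemma}\label{lem:mono}
Let $(\mu,p,u)$ be a priced matching for $\B$, and let $\B'$ be a block partition with $\mu(N)\subseteq\B'$. If $(\mu',p',u')$ is an optimal priced matching for $\B'$, then $u'_i\ge u_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $S=\{i:u_i>u'_i\}$ and $T=\{B\in\B\cap\B':p'(B)>p(B)\}$. For $i\in S$,
\[
p'(\mu(i))\ge v_i(\mu(i))-u'_i>v_i(\mu(i))-u_i=p(\mu(i)),
\]
so $\mu(S)\subseteq T$. A block $B\in T$ has $p'(B)>0$, so $B=\mu'(k)$ for some agent $k$. Then $u'_k=v_k(B)-p'(B)<v_k(B)-p(B)\le u_k$, so $k\in S$. Thus $T\subseteq\mu'(S)$, and comparing cardinalities gives $\mu(S)=T=\mu'(S)$.

Let $\mu''$ agree with $\mu$ on $S$ and with $\mu'$ elsewhere. Let $p''$ agree with $p$ on $T$ and with $p'$ elsewhere, and let $u''_i=\max\{u_i,u'_i\}$. The map $\mu''$ is injective and has the same image as $\mu'$, so (iii) holds for this triple. Condition (i) is inherited from $(p,u)$ for blocks in $T$ and from $(p',u')$ for the other blocks. Condition (ii) is inherited from $(\mu,p,u)$ for agents in $S$ and from $(\mu',p',u')$ for the other agents. Hence $(\mu'',p'',u'')$ is a priced matching for $\B'$. The optimality of $(\mu',p',u')$ forces $S=\emptyset$.
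\end{proof}

\subsection{Basic Subroutines}

We write $\Price(\B)$ for the optimal priced matching computed in Lemma~\ref{lem:price}. Our second subroutine turns a priced matching on $n+1$ blocks into an allocation.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{$\Shift(i_0,\dots,i_\ell)$}
\KwIn{A priced matching $(\mu,p,u)$ with a single unmatched block $R$, and a simple path $(i_0,\dots,i_\ell)$ of its tight graph that starts at a root, where $\ell\ge0$.}
$X_j\gets\mu(j)$ for every agent $j$ outside the path\;
$X_{i_k}\gets\mu(i_{k+1})$ for $k=0,\dots,\ell-1$\;
$X_{i_\ell}\gets\mu(i_0)\cup R$\;
\Return $\X$
\end{algorithm}

\section{The Block-Merging Algorithm}\label{sec:merge}

In this section we construct the input to \Shift. A \emph{state} is a block partition $\B$ together with a priced matching $(\mu,p,u)$ for it. We are interested in the following properties.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
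\underline{Properties of a state:}
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item There are exactly $n+1$ blocks.
\item Every agent is reachable from a root in the tight graph.
\item $v_i(B)\le 2u_i$ for every agent $i$ and every block $B$ with $|B|\ge2$.
\item $v_i(B\setminus\{g\})\le u_i$ for every agent $i$, every matched block $B$ and every $g\in B$.
\end{enumerate}}}
\medskip

Properties (a) and (b) are responsible for the ex-ante guarantees. Properties (c) and (d) lead to outcomes in $\F_1$ and $\F_2$, respectively.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{$\Merge((v_i)_{i\in N})$}
$\B\gets\{\{g\}:g\in M\}$ and $(\mu,p,u)\gets\Price(\B)$\;
\While{$|\B|>n+1$}{
replace two unmatched blocks of $\B$ by their union\;
$(\mu,p,u)\gets\Price(\B)$\;
}
\Return $(\B,\mu,p,u)$
\end{algorithm}

\begin{lemma}\label{lem:merge}
\Merge\ runs in polynomial time and returns a state with Properties (a), (b) and (c).
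\end{lemma}

\begin{proof}
The loop is executed $m-n-1$ times and ends with $n+1$ blocks. Lemma~\ref{lem:price} gives the running time and Property (b). A block with at least two goods was formed as the union of two blocks $A$ and $A'$ that were unmatched at the time. With the utilities of that time, $v_i(A\cup A')\le v_i(A)+v_i(A')\le2u_i$ for all $i$. By Lemma~\ref{lem:mono}, utilities never decrease afterwards. This proves Property (c).
\end{proof}

\subsection{A Refined Version}

To obtain Property (d), we form new blocks from minimal envied sets, in the spirit of \citet{CKMS}. We make no claim about the running time of this version.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{$\Extract((v_i)_{i\in N})$}
$\B\gets\{\{g\}:g\in M\}$ and $(\mu,p,u)\gets\Price(\B)$\;
$R\gets M\setminus\bigcup_j\mu(j)$\;
\While{$v_i(R)>u_i$ for some agent $i$}{
let $Z\subseteq R$ be inclusion-minimal such that $v_k(Z)>u_k$ for some agent $k$\;
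$\B\gets\mu(N)\cup\{Z\}\cup\{\{g\}:g\in R\setminus Z\}$\;
$(\mu,p,u)\gets\Price(\B)$ and $R\gets M\setminus\bigcup_j\mu(j)$\;
}
replace the unmatched blocks of $\B$ by the single block $R$, with price $0$\;
\Return $(\B,\mu,p,u)$
\end{algorithm}

\begin{lemma}\label{lem:extract}
\Extract\ terminates and returns a state with Properties (a), (b) and (d).
\end{lemma}

\begin{proof}
Utilities are nonnegative, so $Z\ne\emptyset$ and $\B$ always has at least $n+1$ blocks. In particular, $R$ is never empty. By Lemma~\ref{lem:mono}, utilities never decrease. The welfare $W=\sum_iv_i(\mu(i))$ never decreases either, since the previous matching remains available.

Suppose that an iteration changes neither $W$ nor $u$. Then the previous matching has maximum welfare for the new partition, and it leaves $Z$ unmatched. By complementary slackness, the new price of $Z$ is zero. So $v_k(Z)\le u_k$ for all $k$, contrary to the choice of $Z$. Hence $W+\sum_iu_i$ strictly increases in every iteration. This quantity is determined by $\B$, so the loop terminates.

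At termination $v_i(R)\le u_i$ for all $i$, so the output is a state, and it has Property (a). The last step leaves the tight graph and the roots unchanged, so Property (b) follows from Lemma~\ref{lem:price}. Every matched block is a singleton or was chosen as $Z$ in some iteration. Property (d) is trivial for singletons. For the other blocks it follows from minimality, since utilities never decrease.
\end{proof}

\section{Proportional Lotteries over 1/2-EFX Allocations}

\subsection{Key Lemmata}\label{sec:key}

Fix a state with Properties (a) and (b). Let $R$ be its unmatched block and let $P=\sum_{B\in\B}p(B)$. For each agent $h$, fix a simple path from a root to $h$ in the tight graph, choosing the path of length zero if $h$ is a root. Applying \Shift\ to this path gives the \emph{candidate} allocation $\X^h$. We write $D_h=X^h_h$ for its enlarged bundle. Let $p^h_j=p(X^h_j)$ for $j\ne h$, and let $p^h_h=0$. The \emph{gain} and the \emph{excess} of agent $h$ are, respectively,
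\[
\Delta_h=v_h(D_h)-u_h\qquad\text{and}\qquad\delta_h=v_h(M)-nu_h-P .
\]

\begin{lemma}\label{lem:cand}
The following hold for every agent $h$.
\begin{enumerate}[label=(\arabic*)]
\item $\sum_jp^h_j=P$, and $v_j(X^h_j)=u_j+p^h_j$ for all $j\ne h$.
\item For every agent $i$, we have $v_i(D_h)\le2u_i$, and $v_i(X^h_j)\le u_i+p^h_j$ for all $j\ne h$.
\item $\Delta_h\ge\delta_h$. If $h$ is a root, then also $\Delta_h\ge0$.
\item Suppose that $\Delta_h\ge0$. Then $\X^h\in\F_1$ if the state has Property (c), and $\X^h\in\F_2$ if it has Property (d).
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $D_h$ is the union of two blocks of price zero, and the other $n-1$ blocks go to the other agents. Each of these agents keeps her block or follows an edge of the tight graph. This proves (1). Part (2) follows from Definition~\ref{def:pm}(i) and subadditivity. For (3), subadditivity and the first two parts give
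\[
v_h(M)\le v_h(D_h)+\sum_{j\ne h}v_h(X^h_j)\le(u_h+\Delta_h)+(n-1)u_h+P .
\]
If $h$ is a root, then $D_h\supseteq\mu(h)$ and $v_h(\mu(h))=u_h$, so $\Delta_h\ge0$.

For (4), part (1) and $\Delta_h\ge0$ imply that $v_i(X^h_i)\ge u_i$ for all $i$. By (2), every agent is then $1/2$-envy-free towards $h$. All other bundles are matched blocks, and Property (c) or (d) gives the remaining comparisons.
\end{proof}

This already yields our deterministic guarantee.

\begin{theorem}\label{thm:welfare}
For any monotone subadditive valuations and any positive rational weights $(c_i)_{i\in N}$, one can compute in polynomial time a $1/2$-EFX allocation $\X$ with
\[
\sum_ic_i\,v_i(X_i)\ge\frac1n\sum_ic_i\,v_i(M).
\]
\end{theorem}

\begin{proof}
Replacing $v_i$ by $c_iv_i$, we may assume that all weights are $1$. Run \Merge\ and choose an agent $h$ of maximum gain. A root exists, so $\Delta_h\ge0$ and $\X^h\in\F_1$. Moreover, $\Delta_h\ge\Delta_i\ge\delta_i$ for all $i$. Therefore,
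\[
\sum_iv_i(X^h_i)=\sum_iu_i+P+\Delta_h\ge\sum_iu_i+P+\frac1n\sum_i\delta_i=\frac1n\sum_iv_i(M).\qedhere
\]
\end{proof}

To treat proportionality and envy together, we introduce multipliers $a=(a_i)_{i\in N}$ and $b=(b_{ij})_{i\ne j}$, with the convention that $b_{ii}=0$. Define
\[
\Phi_{a,b}(\X)=\sum_ia_i\Big(v_i(X_i)-\frac{v_i(M)}{n}\Big)+\sum_{i,j}b_{ij}\Big(v_i(X_i)-\frac23\,v_i(X_j)\Big).
\]

\begin{lemma}\label{lem:oracle}
Let $a_i>0$ and $b_{ij}\ge0$ for all $i,j$. Each of $\F_1$ and $\F_2$ contains an allocation $\X$ with $\Phi_{a,b}(\X)\ge0$. For rational multipliers, such an allocation in $\F_1$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We first rescale the instance. Consider the continuous-time Markov chain on $N$ that moves from $i$ to $j\ne i$ at rate $a_i/n+b_{ij}$. All rates are positive, so the chain has a unique stationary distribution $t$. This distribution is positive and can be found by solving a linear system. Adding $t_ia_i/n$ to both sides of the balance equation at $i$ gives
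\[
t_i\Big(a_i+\sum_jb_{ij}\Big)=\frac1n\sum_jt_ja_j+\sum_jt_jb_{ji}.
\]
Replace $v_i$, $a_i$ and $b_{ij}$ by $v_i/t_i$, $t_ia_i$ and $t_ib_{ij}$. This changes neither $\Phi_{a,b}$ nor the families $\F_1$ and $\F_2$. Writing $\bar a=\frac1n\sum_ja_j$, we now have, for every $i$,
\begin{equation}\label{eq:balance}
w_i:=a_i+\sum_jb_{ij}=\bar a+\sum_jb_{ji}.
\end{equation}

On the rescaled valuations, run \Merge\ in the case of $\F_1$ and \Extract\ in the case of $\F_2$. By Lemma~\ref{lem:cand}(4), it suffices to show that some agent $h$ has $\Delta_h\ge0$ and $\Phi_{a,b}(\X^h)\ge0$. The algorithm can then find her by testing the $n$ candidates. Let $\Lambda=\sum_{i,j}b_{ij}u_i\ge0$.

\begin{claim}\label{claim:phi}
For every agent $h$,
\[
\Phi_{a,b}(\X^h)\ge w_h\Delta_h-\frac1n\sum_ia_i\delta_i+\frac13\Lambda-\frac23\sum_ib_{ih}\big(v_i(D_h)-u_i\big).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:phi}]
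We can write
\[
\Phi_{a,b}(\X^h)=\sum_iw_i\,v_i(X^h_i)-\frac1n\sum_ia_i\,v_i(M)-\frac23\sum_{i,j}b_{ij}\,v_i(X^h_j).
\]
Let $Q=\sum_{i,j}b_{ij}p^h_j\ge0$. We expand the first sum by Lemma~\ref{lem:cand}(1). For the utilities we use the first expression for $w_i$ in \eqref{eq:balance}, and for the prices we use the second:
\[
\sum_iw_i\,v_i(X^h_i)=\Big(\sum_ia_iu_i+\Lambda\Big)+\big(\bar aP+Q\big)+w_h\Delta_h .
\]
By the definition of the excess,
\[
\frac1n\sum_ia_i\,v_i(M)=\sum_ia_iu_i+\bar aP+\frac1n\sum_ia_i\delta_i .
\]
By Lemma~\ref{lem:cand}(2) and $p^h_h=0$,
\[
\sum_{i,j}b_{ij}\,v_i(X^h_j)\le\Lambda+Q+\sum_ib_{ih}\big(v_i(D_h)-u_i\big).
\]
Substituting these three expressions and discarding the term $Q/3\ge0$ proves the claim.
\end{proof}

By Property (b) there is at least one root. We distinguish two cases.

\medskip\noindent\textbf{Case 1 (there is exactly one root).}
All paths start at this root, so the bundle $D_i$ is the same set $D$ for every $i$. Choose an agent $h$ of maximum gain. Lemma~\ref{lem:cand}(3) gives $\Delta_h\ge0$ and
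\[
\delta_i\le\Delta_i=v_i(D)-u_i\le\Delta_h\qquad\text{for all }i.
\]
By Claim~\ref{claim:phi} and \eqref{eq:balance},
\[
\Phi_{a,b}(\X^h)\ge\Delta_h\Big(w_h-\bar a-\frac23\sum_ib_{ih}\Big)=\frac{\Delta_h}{3}\sum_ib_{ih}\ge0 .
\]

\noindent\textbf{Case 2 (there are distinct roots $s$ and $s'$).}
Let $H=\{h:\Delta_h\ge0\}$, which contains $s$ and $s'$. Define a probability distribution $q$ on $H$ by
\[
q_s=q_{s'}=\frac1n+\frac{n-|H|}{2n},\qquad q_h=\frac1n\quad\text{for }h\in H\setminus\{s,s'\}.
\]
Since $|H|\ge2$, we have $1/n\le q_h\le1/2$ for all $h\in H$. We use the lower bound together with $w_h\ge a_h$, with $\Delta_i\ge\delta_i$, and with $\Delta_i<0$ for $i\notin H$:
\[
\sum_{h\in H}q_hw_h\Delta_h\ge\frac1n\sum_{h\in H}a_h\Delta_h\ge\frac1n\sum_{i\in N}a_i\delta_i .
\]
We use the upper bound together with $v_i(D_h)\le2u_i$:
\[
\sum_{h\in H}q_h\sum_ib_{ih}\big(v_i(D_h)-u_i\big)\le\sum_{h\in H}q_h\sum_ib_{ih}u_i\le\frac\Lambda2 .
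\]
Averaging Claim~\ref{claim:phi} now gives $\sum_{h\in H}q_h\Phi_{a,b}(\X^h)\ge\frac13\Lambda-\frac23\cdot\frac\Lambda2=0$. So some $h\in H$ has $\Phi_{a,b}(\X^h)\ge0$.
\end{proof}

Our last lemma passes from multipliers to lotteries. For a family $\F$ of allocations, consider the polyhedron
\[
K(\F)=\big\{(a,b):\ a_i\ge1\text{ and }b_{ij}\ge0\text{ for all }i\ne j,\ \ \Phi_{a,b}(\X)\le-1\text{ for all }\X\in\F\big\}.
\]

\begin{lemma}\label{lem:dual}
If $K(\F)=\emptyset$, then some lottery supported on at most $n^2+1$ members of $\F$ is ex-ante proportional and ex-ante $2/3$-envy-free. Given a list of the members of $\F$, it can be found in time polynomial in the input and in $|\F|$.
\end{lemma}

\begin{proof}
The family $\F$ is finite, and it is nonempty because $K(\emptyset)\ne\emptyset$. The desired properties form a system of $n+n(n-1)=n^2$ linear inequalities in the probabilities of the members of $\F$. Suppose that no distribution satisfies them all. By the minimax theorem, there are $a,b\ge0$ with $\Phi_{a,b}(\X)<0$ for all $\X\in\F$. These strict inequalities survive a small increase of every $a_i$, so we may assume that $a>0$. A sufficiently large multiple of $(a,b)$ then lies in $K(\F)$, a contradiction.

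Hence the system is feasible. Besides nonnegativity, it has $n^2$ inequalities and one equation, so a basic feasible solution has at most $n^2+1$ positive entries. Such a solution can be found by linear programming.
\end{proof}

\subsection{Lotteries in Polynomial Time}

\begin{theorem}\label{thm:main}
For any number of agents with monotone subadditive valuations, there is a lottery that is ex-ante proportional, ex-ante $2/3$-envy-free, and supported on at most $n^2+1$ complete $1/2$-EFX allocations. It can be computed in polynomial time with value queries.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:oracle} shows that $K(\F_1)=\emptyset$, and existence follows from Lemma~\ref{lem:dual}.

For the algorithm we use the ellipsoid method in the following form \citep[Chapter~6]{GLS}. Suppose that a polyhedron is defined by rational inequalities of a known maximum encoding length, and that we have a separation oracle for it. Then a deterministic algorithm decides whether the polyhedron is empty, in time polynomial in the dimension and that length, counting each oracle call as one step.

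The inequalities defining $K(\F_1)$ have encoding length polynomial in $n$ and $L$. Given a rational point $(a,b)$, our oracle first checks whether $a_i\ge1$ and $b_{ij}\ge0$ for all $i\ne j$, and returns a violated bound if there is one. Otherwise it uses Lemma~\ref{lem:oracle} to find $\X\in\F_1$ with $\Phi_{a,b}(\X)\ge0$, and returns the inequality corresponding to $\X$. The oracle runs in polynomial time and always returns a violated inequality.

Let $\F'\subseteq\F_1$ consist of the polynomially many allocations found before the algorithm declares $K(\F_1)$ empty. Every answer of the oracle is also a correct answer for $K(\F')$, which satisfies the same bound on encoding length. The same run therefore shows that $K(\F')=\emptyset$. Applying Lemma~\ref{lem:dual} to $\F'$ produces the lottery in polynomial time.
\end{proof}

\subsection{Exact EFX Towards All Bundles but One}

\begin{theorem}\label{thm:refined}
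For any number of agents with monotone subadditive valuations, there is an ex-ante proportional and ex-ante $2/3$-envy-free lottery over complete allocations with the following property. In each outcome there is an agent $h$ such that every agent is $1/2$-envy-free towards $h$ and exactly EFX towards every agent other than $h$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:oracle} shows that $K(\F_2)=\emptyset$. Apply Lemma~\ref{lem:dual} to $\F_2$.
\end{proof}

\section{Conclusion and Discussion}

We have shown that, for subadditive valuations, complete $1/2$-EFX allocations can be randomized in polynomial time so that every agent receives her full proportional share in expectation. The argument rests on two features of the lowest equilibrium prices on blocks. Utilities do not fall when unmatched blocks are merged, and any agent can be made the recipient of the last block.

We do not claim that the constants $1/2$ and $2/3$ are optimal. The factor $1/2$ is tight for the stronger property that defines $\F_1$: with $n+1$ goods of unit value and additive agents, someone receives at least two goods and someone at most one. A better approximation of EFX must therefore make use of the removed good in bundles that are not singletons. It would be interesting to know whether ex-ante proportionality is compatible with the factors $0.618$ or $1/\sqrt2$ that are available for additive valuations.

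Our results also leave open whether \emph{exact} ex-ante envy-freeness is compatible with complete $\alpha$-EFX outcomes for some constant $\alpha>0$. In our proof, the loss in envy-freeness occurs only when the final tight graph has several roots.

\end{document}
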